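# Convergence and Divergence of Component Discount Dynamic Linear Models: A Pick-Matrix Criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

Discount factors are a standard way to specify the evolution variance of a dynamic linear model, and it is common to give each component, such as trend or seasonality, its own factor. However, the evolution variance then depends on the filter's own uncertainty, so the classical convergence theory for the Kalman filter does not apply. West and Harrison conjectured that every closed, observable time series model of this kind nevertheless converges to a stable limiting form. In this paper, we disprove the conjecture and determine exactly which models converge. Apart from an explicit resonance condition, which is automatic for non-explosive models, convergence holds if and only if a Pick-type matrix built from the system eigenvalues and the discount factors is positive definite. We give the limit in closed form when it exists, and the exact exponential growth rate of the forecast variance when it does not. Divergence occurs at ordinary settings: a level discounted at 0.90 and a full seasonal component discounted at 0.95 converge for period 12 but diverge for period 52.

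## 1 Introduction

In Bayesian forecasting, a central practical problem is the choice of the state evolution variance. Discounting solves it by taking that variance to be a fixed multiple of the current state uncertainty (Ameen and Harrison, 1985). When a model is a superposition of components, West and Harrison (1997, Chapter 6) recommend *component discounting*: the variance block of each component is inflated by its own factor, and the covariances between components are left unchanged.

The long-run behavior of this filter is harder to analyze than that of its relatives. With a constant evolution variance, observability guarantees convergence (Harrison, 1997). With a single discount factor, the precision matrix follows a linear recursion and the limiting forecasts are those of general exponential smoothing (McKenzie, 1976). A linear precision recursion is also available when the covariances between components are inflated along with the variances, and Triantafyllopoulos (2007) studies limiting precision matrices for models with several discount factors. Component discounting has no such recursion. West and Harrison (1997, Chapter 6) conjectured that a closed, observable time series model with multiple discount factors always converges to a stable limiting form. We know of no earlier result that decides convergence under the component rule.

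Related Riccati equations arise in control with multiplicative noise. There it is known that too much noise can destroy convergence (Athans et al., 1977), and that convergence is governed by mean-square stabilizability (De Koning, 1982). That condition asks whether a suitable gain exists. It does not say explicitly which models have one.

### 1.1 Our Contributions

We give a necessary and sufficient condition for convergence of an arbitrary observable component discount model with scalar observations. Repeated, damped and explosive eigenvalues are allowed, as are discount factors equal to one. The main observation is that a change of variables by a polynomial in the system matrix turns the nonlinear fixed point equation into a single *linear* equation. This yields the criterion, the limit and the rate of divergence. It also shows that the conjecture fails, for some discount factors, in every model in which two components have a nonzero eigenvalue.

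Section 2 sets out the model and states the general results. Section 3 derives explicit thresholds, which Section 4 evaluates for common seasonal periods. Section 5 discusses the scope of the results, and the appendices contain complete proofs.

## 2 A Criterion for Convergence

### 2.1 Notation

Consider the dynamic linear model
$$
Y_t=F^\top\theta_t+\nu_t,\qquad \theta_t=G\theta_{t-1}+\omega_t,
$$
where $Y_t$ is scalar, $\theta_t\in\mathbb R^n$, $\operatorname{Var}(\nu_t)=V>0$, and $G=\operatorname{diag}(G_1,\dots,G_h)$ has one block for each component. Let $\Pi_i$ be the coordinate projection onto component $i$, and let $\delta_i$ be its discount factor. Define
$$
\mathcal A(C)=GCG^\top+\sum_{i=1}^h(\delta_i^{-1}-1)\,\Pi_iGCG^\top\Pi_i .\tag{1}
$$
Under component discounting, the prior variance, forecast variance, gain and posterior variance are
$$
R_t=\mathcal A(C_{t-1}),\quad Q_t=V+F^\top R_tF,\quad K_t=R_tF/Q_t,\quad C_t=R_t-Q_tK_tK_t^\top .\tag{2}
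$$
These do not depend on the data. When $V$ is estimated by the usual conjugate analysis, the scale-free variances follow (2) with $V=1$. We write $\preceq$ for the positive semidefinite order and $^*$ for the conjugate transpose. The following conditions hold throughout:

- **(D1) Observability:** $F^\top v\neq0$ for every complex eigenvector $v$ of $G$. Equivalently, the vectors $(G^\top)^sF$, $0\le s<n$, span $\mathbb R^n$.
- **(D2) Proper specification:** $0<\delta_i\le1$ for all $i$, and $C_0\succ0$.

By **(D1)**, each eigenvalue $\lambda$ of $G$ has a single Jordan block and belongs to exactly one component. We write $\delta(\lambda)$ for the discount factor of that component.

### 2.2 Definitions

We say that the model has a *stable limiting form* if there is a matrix $C$ such that $C_t\to C$ for every $C_0\succ0$. This is our formalization of the conjecture, which we have paraphrased. The counterexamples do not depend on its exact wording, because in them the variances diverge from every prior.

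An eigenvalue $\lambda$ is *active* if $|\lambda|^2>\delta(\lambda)$, *critical* if $|\lambda|^2=\delta(\lambda)$, and *passive* if $|\lambda|^2<\delta(\lambda)$. Let $\mathcal U$ be the real invariant subspace of $G$ belonging to the active eigenvalues. A change of basis within components preserves the form of (1) and (2). We may therefore assume that each $G_i$ is block diagonal, with an active, a critical and a passive block. Let $G_+$, $F_+$ and $\mathcal A_+$ denote the restrictions to $\mathcal U$.

A vector $u\in\mathcal U$ is *cyclic* if $u,G_+u,G_+^2u,\dots$ span $\mathcal U$. Equivalently, $w^*u\ne0$ for every left eigenvector $w$ of $G_+$. Cyclic vectors exist because each eigenvalue has a single Jordan block. Fix one, and consider the linear equation
$$
\mathcal A_+(\Gamma)-\Gamma=uu^\top .\tag{3}
$$

### 2.3 Convergence Conditions

The criterion has two parts:

- **(C1) No resonance:** there are no two non-passive eigenvalues $\lambda,\mu$ in different components with $\lambda\bar\mu=1$.
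- **(C2) Pick condition:** the solution $\Gamma$ of (3) is positive definite.

Condition **(C1)** is automatic if no eigenvalue lies outside the unit circle, since $\lambda\bar\mu=1$ then forces $\lambda=\mu$.

The eigenvalues of $\mathcal A_+$ are $\lambda\bar\mu/\delta_i$ for two active eigenvalues of component $i$, and $\lambda\bar\mu$ for active eigenvalues of different components. Under **(C1)** none of these equals one, so (3) has a unique solution, which is symmetric. Any other cyclic vector has the form $\Phi u$ with $\Phi$ an invertible polynomial in $G_+$, and gives the solution $\Phi\Gamma\Phi^\top$. Thus **(C2)** does not depend on $u$. If $\mathcal U=\{0\}$, we regard **(C2)** as satisfied.

To make **(C2)** explicit, let $\lambda_a$ range over the distinct active eigenvalues, with left eigenvectors scaled so that $w_a^*u=1$. Set $\delta_{ab}=\delta_i$ if $\lambda_a$ and $\lambda_b$ both belong to component $i$, and $\delta_{ab}=1$ otherwise. Multiplying (3) by $w_a^*$ and $w_b$ gives
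$$
\Omega_{ab}:=w_a^*\Gamma w_b=\frac{\delta_{ab}}{\lambda_a\bar\lambda_b-\delta_{ab}} .\tag{4}
$$
Hence **(C2)** implies that the Pick-type matrix $\Omega$ is positive definite. The two statements are equivalent when the active eigenvalues are simple.

**Theorem 1 (Convergence of component discount models).**

*(i) The model has a stable limiting form if and only if* **(C1)** *and* **(C2)** *hold.*

*(ii) In that case, put $Q=V(1+u^\top\Gamma^{-1}u)$, and let $\Phi$ be the unique polynomial in $G_+$ satisfying $\Phi^\top F_+=(V/\sqrt Q)\,\Gamma^{-1}u$. Then*
$$
Q_t\to Q,\qquad K_t\to K=\Phi u/\sqrt Q,\qquad C_t\to C=\Phi\Gamma\Phi^\top,\tag{5}
$$
*where $K$ and $C$ are extended by zeros outside $\mathcal U$. If there is no critical eigenvalue, the convergence is geometric.*

*(iii) If* **(C1)** *holds and* **(C2)** *fails, then $\operatorname{tr}C_t\to\infty$ for every $C_0\succ0$.*

The proof is in Appendix A, and its idea is as follows. A fixed point of (2) satisfies $\mathcal A(C)-C=kk^\top$, where $k$ depends nonlinearly on $C$. If $C$ has range $\mathcal U$, then $k$ must be cyclic, so $k=\Phi u$ for a polynomial $\Phi$ in $G_+$. Since $\Phi$ commutes with $G$ and with every $\Pi_i$, it factors out of the equation and leaves (3). Monotone comparison then converts statements about fixed points into statements about the whole sequence.

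### 2.4 Rate of Divergence

Suppose that the model has no stable limiting form. Let $\Lambda$ be the supremum of all $\ell\ge1$ for which the model with $G$ replaced by $G/\sqrt\ell$ has none. Theorem 1 decides this for each $\ell$. Also $\Lambda<\infty$, since all eigenvalues are passive for large $\ell$.

**Theorem 2 (Exact growth rate).** *If the model has no stable limiting form, then for every $C_0\succ0$,*
$$
(\operatorname{tr}C_t)^{1/t}\to\Lambda\qquad\text{and}\qquad Q_t^{1/t}\to\Lambda .
$$
*If* **(C1)** *holds and $\Gamma$ has a negative eigenvalue, then $\Lambda>1$.*

The divergence is therefore not confined to a hidden direction of the state: the one-step predictive intervals themselves widen exponentially. The proof, in Appendix B, compares (2) with the rescaled models.

## 3 Explicit Thresholds

### 3.1 Failure of the Conjecture

**Corollary 1.** *A model with one component has a stable limiting form for every $\delta_1\in(0,1]$. In contrast, if $\lambda$ and $\mu$ are active eigenvalues of different components, a stable limiting form requires*
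$$
\left\{\frac{|\lambda|^2}{\delta(\lambda)}-1\right\}\left\{\frac{|\mu|^2}{\delta(\mu)}-1\right\}<|\lambda\bar\mu-1|^2 .\tag{6}
$$
*Consequently, every model in which two components have a nonzero eigenvalue fails to have a stable limiting form when their discount factors are small enough.*

*Proof.* With one component, **(C1)** is vacuous, and
$$
\Gamma=\sum_{s\ge1}\delta_1^s\,G_+^{-s}uu^\top (G_+^{-s})^\top
$$
is positive definite because $u$ is cyclic. Inequality (6) says that a $2\times2$ principal minor of (4) is positive. ∎

The smallest counterexample has $F=(1,1)^\top$ and $G=\operatorname{diag}(1,-1)$, with two components and $\delta_1=\delta_2=\delta<1$. Here $\Omega$ has diagonal entries $\delta/(1-\delta)$ and off-diagonal entries $-1/2$. The model converges exactly when $\delta>1/3$, and then $Q_t\to V(3-\delta)/(3\delta-1)$. For $\delta\le1/3$ it diverges, with $\Lambda=(1-\delta)/(2\delta)$.

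### 3.2 Trend and Seasonal Components

**Theorem 3 (Level plus seasonality).** *Let $G_1=1$, let $G_2$ have simple eigenvalues $\lambda_1,\dots,\lambda_r\ne1$ on the unit circle, and let $\delta_1,\delta_2<1$. The model has a stable limiting form if and only if*
$$
\delta_1>\frac{D-1}{D-\delta_2},\qquad\text{where}\quad D=\prod_{a=1}^r\left\{1+\frac{(1-\delta_2)^2}{\delta_2|1-\lambda_a|^2}\right\}.\tag{7}
$$
*If the inequality is strictly reversed, then $\Lambda>1$. Condition (7) remains necessary when the level is replaced by a polynomial trend of any order. For a full seasonal component of period $p$,*
$$
D=\frac{(1-\delta_2^{\,p})^2}{p^2(1-\delta_2)^2\,\delta_2^{\,p-1}},\tag{8}
$$
*and the model diverges whenever $(p^2-1)(1-\delta_1)(1-\delta_2)\ge12\,\delta_1\delta_2$.*

Thus *every* pair of discount factors below one leads to divergence once the period is long enough. The proof, in Appendix C, uses the fact that $\Omega$ differs from a Cauchy matrix in only one entry.

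### 3.3 A Sufficient Condition

The next result gives a safe rule that does not depend on how the harmonics are grouped.

**Theorem 4.** *Suppose that the eigenvalues of $G$ are simple and are $p$-th roots of unity, divided into components in any way. If $\delta_i>1-1/p$ for every $i$, the model has a stable limiting form.*

By Theorem 3, the order $1/p$ cannot be improved. The proof is also in Appendix C.

## 4 Application to Common Seasonal Periods

Table 1 evaluates (7) and (8) for a level and a full seasonal component. The entries come from these formulas and involve no simulation.

**Table 1.** Threshold that the level discount $\delta_1$ must exceed for convergence.

| Period $p$ | $\delta_2=0.95$ | $\delta_2=0.98$ | $\delta_2=0.99$ |
|---|---|---|---|
| 12 | 0.388 | 0.196 | 0.107 |
| 52 | 0.938 | 0.827 | 0.697 |
| 168 | 0.9993 | 0.986 | 0.963 |
| 365 | >0.9999 | 0.9993 | 0.994 |

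For monthly data, the thresholds are far below the values used in practice, which may explain why the conjecture appeared to hold. For weekly data with an annual cycle, the choice $(\delta_1,\delta_2)=(0.90,0.95)$ already diverges exponentially.

Keeping only a few harmonics does not remove the problem. For daily data with a level and one annual harmonic, $\delta_2=0.98$ gives $D\approx5.65$ and a threshold of about $0.996$. This three-dimensional model therefore diverges at $\delta_1=\delta_2=0.98$. By Corollary 1, the same model converges if it is treated as a single component with discount $0.98$.

## 5 Discussion

Observability does not guarantee that a component discount model converges. The additional requirement is a condition on one explicit matrix, and it can be checked before any data are seen.

When the check fails, one can raise the discount factors or merge components. One can also inflate the covariances between components, taking $R_t=\Delta GC_{t-1}G^\top\Delta$ with $\Delta=\sum_i\delta_i^{-1/2}\Pi_i$. This is the recursion of a one-component model with system matrix $\Delta G$ and discount one. By Corollary 1, it converges whenever $(F,\Delta G)$ is observable.

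Our results require scalar observations and constant $F$ and $G$. With vector observations, $\mathcal A(C)-C$ need not have rank one at a fixed point, and the reduction to (3) is lost. We do not treat that case, or models with time-varying regressors.

## Appendix A: Proof of Theorem 1

### A.1 Order Properties

Let $\mathcal S(R)=R-RFF^\top R/(V+F^\top RF)$ and $\mathcal T=\mathcal S\circ\mathcal A$, so that $C_t=\mathcal T(C_{t-1})$. For $R\succeq0$ and $L\in\mathbb R^n$, completing the square gives
$$
\mathcal S(R)\preceq(I-LF^\top)R(I-LF^\top)^\top+VLL^\top,\tag{A.1}
$$
with equality at $L=RF/(V+F^\top RF)$. Comparison with a fixed gain in this way is a standard device; see, for example, Sinopoli et al. (2004). Define the order-preserving linear map
$$
\mathcal L_L(X)=(I-LF^\top)\mathcal A(X)(I-LF^\top)^\top .
$$
We use three facts, none of which requires observability.

- **(P1)** The maps $\mathcal S$ and $\mathcal T$ are continuous and order preserving, and $\mathcal T(X)$ increases when a discount factor decreases.
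- **(P2)** $\mathcal T(cX)\preceq c\,\mathcal T(X)$ for $c\ge1$.
- **(P3)** $\mathcal S(R)$ has the same range as $R$, and $\mathcal S(R)=R$ if $RF=0$.

The first two follow from (A.1). The third follows from $\{V/(V+F^\top RF)\}R\preceq\mathcal S(R)\preceq R$.

The blocks $G_i$ have disjoint spectra, so each $\Pi_i$ is a polynomial in $G$. Every $G$-invariant subspace $\mathcal W$ is therefore a direct sum of subspaces of the components. In a basis adapted to this sum, matrices with range in $\mathcal W$ follow the recursion of a smaller observable model with the same discount factors. We call this *restricting to $\mathcal W$*. Finally, for any polynomial $\Phi$ in $G$,
$$
\mathcal A(\Phi X\Phi^\top)=\Phi\,\mathcal A(X)\,\Phi^\top .\tag{A.2}
$$

### A.2 Fixed Points

**Lemma A.1.** *Under* **(C1)** *and* **(C2)**, *the matrix $C$ in (5) is a fixed point of $\mathcal T$, with forecast variance $Q$ and gain $K$. Its range is $\mathcal U$, and $K$ is cyclic.*

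*Proof.* Restrict to $\mathcal U$. Observability gives the existence and uniqueness of $\Phi$. Put $f=\Phi^\top F=(V/\sqrt Q)\Gamma^{-1}u$. The definition of $Q$ gives
$$
(\Gamma+uu^\top)f=\sqrt Q\,u,\qquad V+f^\top(\Gamma+uu^\top)f=Q.\tag{A.3}
$$
By (3) and (A.2), $R:=\mathcal A(C)=\Phi(\Gamma+uu^\top)\Phi^\top$. Thus (A.3) gives $RF=\sqrt Q\,\Phi u$ and $V+F^\top RF=Q$. It follows that $\mathcal S(R)=R-\Phi uu^\top\Phi^\top=C$, with gain $K$.

It remains to show that $\Phi$ is invertible. Otherwise its kernel, which is $G$-invariant, contains a complex eigenvector $v$ with an active eigenvalue $\lambda$. Then $f^\top v=0$.

Let $\mathcal T_f$ be the map $\mathcal T$ with $F$ replaced by $f$. By (A.3), $\mathcal T_f(\Gamma)=\Gamma$. The nonzero matrix $Z=\operatorname{Re}(vv^*)\succeq0$ satisfies $Zf=0$ and $\mathcal A(Z)=\beta Z$, where $\beta=|\lambda|^2/\delta(\lambda)>1$. Hence $\mathcal T_f(cZ)=c\beta Z$ for all $c>0$. Choose $\epsilon>0$ with $\Gamma\succeq\epsilon Z$. By **(P1)**, $\Gamma\succeq\epsilon\beta^tZ$ for every $t$, which is impossible. ∎

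**Lemma A.2.** *Assume* **(C1)**. *If $\bar C\succeq0$ is a fixed point of $\mathcal T$ whose range contains $\mathcal U$, then* **(C2)** *holds and $\bar C=C$.*

*Proof.* Let $\mathcal W$ be the range of $\bar C$, and put $R=\mathcal A(\bar C)$. By **(P3)**, $R$ also has range $\mathcal W$. Since $R\succeq G\bar CG^\top$, we have $G\mathcal W\subseteq\mathcal W$. Restrict to $\mathcal W$, so that $\bar C\succ0$. With $\bar Q=V+F^\top RF$ and $k=RF/\sqrt{\bar Q}$, we have
$$
\mathcal A(\bar C)-\bar C=kk^\top,\qquad F^\top k=\frac{\bar Q-V}{\sqrt{\bar Q}},\qquad \bar CF=\frac{V}{\sqrt{\bar Q}}\,k.\tag{A.4}
$$

Let $w^*G=\lambda w^*$ with $w\neq0$. The vector $w$ is supported on the component $i$ containing $\lambda$, so (A.4) gives
$$
(|\lambda|^2/\delta_i-1)\,w^*\bar Cw=|w^*k|^2 .\tag{A.5}
$$
Therefore $\lambda$ is not passive.

Suppose that $\lambda$ is critical. Then $k^\top w=0$. By (A.4), the nonzero vector $y=\bar Cw$ satisfies $F^\top y=0$ and $y=\mathcal A(\bar C)w$. Since $G^\top w=\bar\lambda w$, the latter equation reads, component by component,
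$$
y_i=(\bar\lambda/\delta_i)G_iy_i,\qquad y_j=\bar\lambda G_jy_j\quad(j\ne i).
$$
If $y_j\neq0$ for some $j\ne i$, then $\mu=1/\bar\lambda$ is an eigenvalue of component $j$. It is non-passive because $|\mu|^2=1/\delta_i\ge\delta_j$, contradicting **(C1)**. Hence $y$ is supported on component $i$ and is an eigenvector of $G$ with $F^\top y=0$. This contradicts **(D1)**.

Every eigenvalue of $G$ on $\mathcal W$ is thus active, so $\mathcal W=\mathcal U$. By (A.5), $k$ is cyclic. Write $k=\Psi u$, where $\Psi$ is an invertible polynomial in $G_+$. By (A.2) and (A.4), the positive definite matrix $\Psi^{-1}\bar C(\Psi^{-1})^\top$ solves (3). This proves **(C2)** and shows that $\bar C=\Psi\Gamma\Psi^\top$.

The last identity in (A.4) now gives $\Psi^\top F=(V/\sqrt{\bar Q})\Gamma^{-1}u$. The middle identity then gives $\bar Q-V=Vu^\top\Gamma^{-1}u$. Hence $\bar Q=Q$ and $\Psi=\Phi$. ∎

### A.3 The Lower Bound and Necessity

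On the active block $G_{i+}$ of component $i$, define
$$
X^{(i)}=\sum_{s\ge1}\delta_i^s\,G_{i+}^{-s}(G_{i+}^{-s})^\top .
$$
The block diagonal matrix $X$ with these blocks is positive definite on $\mathcal U$ and satisfies $\mathcal A_+(X)=X+I$. On $\mathcal U$ we therefore have
$$
\mathcal T(\epsilon X)=\epsilon(X+I)+O(\epsilon^2)\succeq\epsilon X
$$
for small $\epsilon>0$. Choose such an $\epsilon$ with $\epsilon X\preceq C_0$, and set $X_t=\mathcal T^t(\epsilon X)$. By **(P1)**, $X_t$ is increasing and $X_t\preceq C_t$. Each $X_t$ has range $\mathcal U$.

Assume **(C1)**. If $X_t$ is bounded, its limit is a fixed point with range $\mathcal U$, and Lemma A.2 gives **(C2)**. Thus, if **(C2)** fails, $\operatorname{tr}X_t\to\infty$. This proves part (iii).

If **(C2)** holds, we may also require $\epsilon X\preceq C$. Then $X_t\preceq C$ for all $t$, and Lemma A.2 gives
$$
C_t\succeq X_t\uparrow C.\tag{A.6}
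$$

Now suppose that **(C1)** fails for a pair $\lambda,\mu$. Scale their eigenvectors so that $F^\top v_1=1$ and $F^\top v_2=-1$, and put $z=v_1+v_2$. Since $\lambda\bar\mu=1$,
$$
\mathcal A(zz^*)=zz^*+\left\{\frac{|\lambda|^2}{\delta(\lambda)}-1\right\}v_1v_1^*+\left\{\frac{|\mu|^2}{\delta(\mu)}-1\right\}v_2v_2^*\succeq zz^* .
$$
The matrix $Z=\operatorname{Re}(zz^*)$ is nonzero and satisfies $ZF=0$. By **(P1)** and **(P3)**,
$$
\mathcal T(cZ)\succeq\mathcal S(cZ)=cZ\qquad\text{for all }c>0.\tag{A.7}
$$
A prior $C_0\succeq cZ$ therefore gives $C_t\succeq cZ$ for all $t$. Since $c$ is arbitrary, no limit is common to all priors. This completes the proof of necessity in part (i).

### A.4 Sufficiency Without Critical Eigenvalues

Assume **(C1)** and **(C2)**, and suppose that no eigenvalue is critical. We have $C=\mathcal L_K(C)+VKK^\top$, so (A.1) gives
$$
C_t-C\preceq\mathcal L_K^{\,t}(C_0-C).\tag{A.8}
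$$
We claim that the spectral radius $\rho$ of $\mathcal L_K$ is less than one.

A linear map that preserves a closed, pointed convex cone with nonempty interior has an eigenvector in that cone for its spectral radius (Berman and Plemmons, 1994, Chapter 1). Apply this to the adjoint of $\mathcal L_K$ in the trace inner product. We obtain $Y\succeq0$, $Y\ne0$, with $\mathcal L_K^*(Y)=\rho Y$. Then
$$
\operatorname{tr}(YC)=\rho\operatorname{tr}(YC)+VK^\top YK .
$$
If $\rho\ge1$, this forces $YK=0$, and hence
$$
\rho Y=\mathcal A^*(Y)\succeq G^\top YG .
$$
The kernel of $Y$ is therefore $G$-invariant. It contains the cyclic vector $K$, so it contains $\mathcal U$.

Thus $Y$ is supported on the passive coordinates. If $G_{i-}$ is the passive block of component $i$, the corresponding diagonal block of $Y$ satisfies $\rho Y_{ii}=G_{i-}^\top Y_{ii}G_{i-}/\delta_i$. The spectral radius of $G_{i-}/\sqrt{\delta_i}$ is below one, so $Y_{ii}=0$ for every $i$. This gives $Y=0$, a contradiction.

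Now (A.6) and (A.8) give $C_t\to C$. The map $\mathcal T$ is smooth near $C$ and has derivative $\mathcal L_K$ there, so the convergence is geometric.

### A.5 Sufficiency With Critical Eigenvalues

Replace each $\delta_i$ by $(1-\eta)\delta_i$. For small $\eta>0$, the critical eigenvalues become active and the passive ones remain passive. The perturbed model satisfies **(C1)** and has no critical eigenvalue. We show that it also satisfies **(C2)**.

Let $\mathcal U_0$ be the critical subspace of the original model. Extend $u$ to a cyclic vector $(u,u_0)$ of $\mathcal U\oplus\mathcal U_0$, and let $\Gamma^\eta$ solve the perturbed version of (3). That equation decouples into one equation for each pair of active or critical blocks.

By **(C1)**, all of these equations are nonsingular at $\eta=0$, except those pairing a critical block with itself. Hence the $\mathcal U$-block of $\Gamma^\eta$ tends to $\Gamma\succ0$, and all other nonexceptional blocks stay bounded.

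For the critical block $G_{i0}$ of component $i$, the exceptional block of $\Gamma^\eta$ has quadratic form
$$
x\mapsto\sum_{s\ge1}(1-\eta)^s\,(x^\top B^{-s}u_{0i})^2,\qquad B=G_{i0}/\sqrt{\delta_i}.
$$
For $x\ne0$, the sequence $x^\top B^{-s}u_{0i}$ is not identically zero, by cyclicity. It satisfies a linear recurrence whose roots all have modulus one, so it does not tend to zero. The quadratic form therefore increases to infinity as $\eta\downarrow0$. By compactness, it does so uniformly on the unit sphere. Taking a Schur complement shows that $\Gamma^\eta\succ0$ for small $\eta$.

By Section A.4, the perturbed variances $C_t^\eta$, started from $C_0$, converge to a fixed point $C^\eta$. By **(P1)**, $C_t\preceq C_t^\eta$, and $C^\eta$ decreases as $\eta\downarrow0$. By (A.6), $C^\eta\succeq C$.

The limit $\bar C=\lim_{\eta\downarrow0}C^\eta$ is a fixed point of $\mathcal T$ by continuity, and its range contains $\mathcal U$. Lemma A.2 gives $\bar C=C$. The sequence $C_t$ is bounded, and each of its limit points lies between $C$ and $C^\eta$ for every small $\eta$. Hence $C_t\to C$. The limits of $Q_t$ and $K_t$ follow from Lemma A.1 and continuity. ∎

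## Appendix B: Proof of Theorem 2

The model with system matrix $G/\sqrt\ell$ is observable, and its variance map is $\mathcal T_\ell(X)=\mathcal T(X/\ell)$.

*Upper bound.* If $\ell>\Lambda$, the sequence $\mathcal T_\ell^{\,t}(C_0)$ converges. Induction using **(P1)** and **(P2)** gives $C_t\preceq\ell^t\,\mathcal T_\ell^{\,t}(C_0)$. Hence $\limsup(\operatorname{tr}C_t)^{1/t}\le\Lambda$. Since $Q_t=V+F^\top\mathcal A(C_{t-1})F$ and $\Lambda\geq1$, the same bound holds for $Q_t^{1/t}$.

*Lower bound.* Let $\ell\ge1$ be such that the rescaled model has no stable limiting form. We first find $Z\succeq0$, $Z\ne0$, with
$$
\mathcal T(cZ)\succeq c\ell Z\qquad\text{for all }c>0.\tag{B.1}
$$
If the rescaled model violates **(C1)**, this is (A.7) for that model.

Otherwise, its increasing sequence $X_t$ from Section A.3 has $\operatorname{tr}X_t\to\infty$. For each fixed $L$, (A.1) gives
$$
X_t\preceq X_{t+1}\preceq\ell^{-1}\mathcal L_L(X_t)+VLL^\top .
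$$
Any limit point $Z$ of $X_t/\operatorname{tr}X_t$ therefore satisfies $\ell Z\preceq\mathcal L_L(Z)$ for every $L$. Choosing the $L$ that gives equality in (A.1) at $R=\mathcal A(cZ)$ proves (B.1).

Choose $\epsilon>0$ with $C_0\succeq\epsilon Z$. Then $C_t\succeq\epsilon\ell^tZ$, so $\liminf(\operatorname{tr}C_t)^{1/t}\ge\ell$.

Next, $F^\top\mathcal A^s(Z)F>0$ for some $s\ge1$. If not, the inequality $\mathcal A^s(Z)\succeq G^sZ(G^s)^\top$ gives $F^\top G^sZ=0$ for all $s\geq1$. Observability then gives $GZ=0$, so $\mathcal T(Z)=0$, contradicting (B.1).

Take the smallest such $s$. By **(P3)**, $\mathcal T^{s-1}(cZ)=c\,\mathcal A^{s-1}(Z)$, and so
$$
Q_{t+s}\ge\epsilon\ell^t\,F^\top\mathcal A^s(Z)F .
$$
Thus $\liminf Q_t^{1/t}\ge\ell$. Taking the supremum over $\ell$ proves both limits.

Finally, suppose that **(C1)** holds and $\Gamma$ has a negative eigenvalue. For $\ell$ slightly above one, the active subspace is unchanged, **(C1)** still holds, and the solution of (3) is close to $\Gamma$. It still has a negative eigenvalue, so $\Lambda>1$. ∎

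## Appendix C: Proofs for Section 3

### C.1 Proof of Theorem 3

All eigenvalues are active and **(C1)** holds. Give the level the index $0$, and write $\delta=\delta_2$. Set
$$
\alpha_0=\sqrt\delta,\qquad \alpha_a=\lambda_a/\sqrt\delta\quad(1\le a\le r),\qquad M_{ab}=\frac1{\alpha_a\bar\alpha_b-1}.
$$
By (4), $\Omega$ and $M$ agree except in the corner, where $\Omega_{00}=\delta_1/(1-\delta_1)$ and $M_{00}=-1/(1-\delta)$. Their common seasonal block is positive definite, as in the one-component case of Corollary 1.

Cauchy's determinant formula states that
$$
\det\left[\frac1{1-\alpha_a\bar\alpha_b}\right]=\frac{\prod_{a<b}|\alpha_a-\alpha_b|^2}{\prod_{a,b}(1-\alpha_a\bar\alpha_b)} .
$$
Applying it with and without the index $0$ shows that the Schur complement of the seasonal block in $M$ is
$$
M_{00}\prod_{a=1}^r\frac{|\alpha_0-\alpha_a|^2}{|1-\alpha_0\bar\alpha_a|^2}
=-\frac1{1-\delta}\prod_{a=1}^r\frac{|\delta-\lambda_a|^2}{\delta|1-\lambda_a|^2}
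=-\frac D{1-\delta}.
$$
The last step uses $|\delta-\lambda_a|^2=\delta|1-\lambda_a|^2+(1-\delta)^2$. The Schur complement in $\Omega$ is therefore
$$
\frac{\delta_1}{1-\delta_1}-\frac{D-1}{1-\delta}.\tag{C.1}
$$
This is positive exactly when (7) holds. If it is negative, $\Gamma$ has a negative eigenvalue and Theorem 2 gives $\Lambda>1$. A polynomial trend gives the same matrix $\Omega$, so (7) remains necessary in that case.

For a full seasonal component, the $\lambda_a$ are the $p$-th roots of unity other than one. Then
$$
\prod_a|\delta-\lambda_a|=\frac{1-\delta^p}{1-\delta},\qquad\prod_a|1-\lambda_a|=p,\qquad\sum_a\frac1{|1-\lambda_a|^2}=\frac{p^2-1}{12}.
$$
The first two identities give (8). The third gives $D-1\ge(1-\delta)^2(p^2-1)/(12\delta)$. Substituting this into (C.1) proves the last assertion. ∎

### C.2 Proof of Theorem 4

Condition **(C1)** holds. Components with $\delta_i=1$ are critical and do not enter $\Omega$. We bound $\Omega$ by a discrete Hilbert inequality, in the manner of Montgomery and Vaughan (1974).

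Index a Hermitian matrix $H$ by the active eigenvalues, with $H_{aa}=0$ and $H_{ab}=1/(\lambda_a\bar\lambda_b-1)$ for $a\ne b$. It is a principal submatrix of the corresponding circulant matrix on all $p$-th roots of unity. That circulant has eigenvalues
$$
S_j=\sum_{\zeta^p=1,\ \zeta\ne1}\frac{\zeta^j}{\zeta-1},\qquad 1\le j\le p.
$$
Since $S_{j+1}-S_j=-1$ for $1\le j<p$ and $\sum_jS_j=0$, we have $S_j=(p+1)/2-j$. Thus $H$ and all its principal submatrices have norm at most $(p-1)/2$.

Let $H_i$ be the block of $H$ for component $i$, and let $U_i$ be the diagonal unitary matrix of that component's eigenvalues. For $|\zeta|=1$, $\zeta\ne1$ and $0<\delta<1$,
$$
\frac{\delta}{\zeta-\delta}=\frac1{\zeta-1}\Big\{1-(1-\delta)\sum_{s\ge0}\delta^s\zeta^{-s}\Big\}.
$$
Applying this to (4) gives
$$
\Omega=H+\bigoplus_i\Big\{\frac{\delta_i}{1-\delta_i}I-(1-\delta_i)\sum_{s\ge0}\delta_i^s\,U_i^{-s}H_iU_i^{s}\Big\}.
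$$
Each subtracted sum is a convex combination of unitary conjugates of $H_i$. Hence
$$
\Omega\succeq\Big\{\min_i\frac{\delta_i}{1-\delta_i}-(p-1)\Big\}I ,
$$
which is positive definite when every $\delta_i>1-1/p$. Theorem 1 completes the proof. ∎
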